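\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fq}{\mathbb{F}_{q}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\title{On the classification of bilinear permutation polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2001 Blokhuis, Coulter, Henderson and O'Keefe asked for which linearized polynomials $L$ the product $XL(X)$ permutes a finite field. They found the first families, and further ones were built from trace maps by Laigle-Chapuy in 2007 and by Dempwolff and M\"uller in 2013. We answer the question for all $q$-polynomials $L$ over $\F_{q^n}$ when $q\geq 16$, and also when $q\geq 4$ and $n$ is even. Up to scaling and inverting $L$, the known constructions give every example. We then compute the exact number of these polynomials.
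\end{abstract}
\maketitle

\section{Introduction}

Many constructions of permutation polynomials over finite fields are known. Classification results are much rarer, above all for classes in which neither the degree nor the number of terms is bounded.

Let $q$ be a prime power, let $n$ be a positive integer and put $F=\F_{q^n}$. We identify a \emph{$q$-polynomial} $L=\sum_{i=0}^{n-1}a_iX^{q^i}\in F[X]$ with the $\fq$-linear map that it induces on $F$. A product of two $q$-polynomials is called \emph{bilinear}. Such a product takes the same value at $x$ and $-x$, so it can permute $F$ only if $q$ is even, and we assume from now on that $q$ is a power of $2$. Both factors of a bilinear permutation polynomial are invertible, so it is enough to consider the products $XL(X)$. We say that $L$, or its graph
\[ W=\{(x,L(x)) : x\in F\}\subseteq F^2, \]
is \emph{admissible} if $XL(X)$ permutes $F$. Thus the admissible subspaces are the $n$-dimensional $\fq$-subspaces of $F^2$ on which $(x,y)\mapsto xy$ is injective. If $L$ is admissible, then so are its inverse $L^{-1}$ and the polynomials $\alpha L(\beta X)$ with $\alpha,\beta\in F^*$. We call the latter \emph{equivalent} to $L$.

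The notion has a geometric meaning: $W$ is admissible exactly when its images under the maps $(x,y)\mapsto(tx,t^{-1}y)$, $t\in F^*$, form a spread together with the two axes. Such spreads give nearly flag-transitive translation planes; see \cite{DM,KW}.

The problem of finding the admissible polynomials was raised by Blokhuis, Coulter, Henderson and O'Keefe in \cite{BCHO}. The \emph{scalar} polynomials $\alpha X$, $\alpha\neq0$, are trivial examples. A first nontrivial family, found in \cite{BCHO}, is
\begin{equation}\label{eq:binomial}
L=\alpha X^{\sigma}+\beta X^{\sigma^{-1}},\qquad N_{F/E}(\alpha)\neq N_{F/E}(\beta),
\end{equation}
where $\sigma\in\mathrm{Gal}(F/\fq)$ has odd order greater than $1$ and $E$ is its fixed field. For $\alpha\beta\neq 0$ these are scattered polynomials of Lunardon--Polverino type \cite{LP,Sheekey}.

The same paper shows that $\Tr_{F/\fq}(X)+\alpha X$ is admissible for $n$ odd and $\alpha\in\fq\setminus\{0,1\}$. Laigle-Chapuy \cite{LC} turned this into a recursive construction. If $\fq\subseteq F_0\subseteq F$, the degree $[F:F_0]$ is odd and $L_0$ is admissible over $F_0$, then
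\begin{equation}\label{eq:lift}
L=X+\Tr_{F/F_0}(X)+L_0(\Tr_{F/F_0}(X))
\end{equation}
is admissible over $F$. We call it the \emph{lift} of $L_0$. Dempwolff and M\"uller \cite{DM} obtained admissible polynomials from towers of fields, and Wu and Liu \cite{WL} observed that these arise by repeating Laigle-Chapuy's construction.

Much less is known in the opposite direction. Laigle-Chapuy \cite{LC} conjectured that only scalar polynomials are admissible when $[F:\F_2]$ is a power of $2$. Feng \cite{Feng} used quadratic forms to study the companion problem, in which $xy$ is replaced by an anisotropic form, and solved it in even characteristic for $n\leq4$. We know of no earlier classification of admissible polynomials that allows arbitrary $n$ and arbitrary coefficients.

In this paper we obtain such a classification under the assumption
\begin{equation}\label{eq:range}
q\geq16,\qquad\text{or}\qquad q\geq4\ \text{ and $n$ is even.}
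\end{equation}
We prove that \eqref{eq:binomial} and \eqref{eq:lift} account for all non-scalar examples (Theorem \ref{th:main}). In particular, Laigle-Chapuy's conjecture holds whenever $L$ is $\F_4$-linear (Theorem \ref{th:two}). The proof examines the radical of the quadratic form $\Tr_{F/\fq}(bxL(x))$ for generic $b$. The bound on $q$ does not depend on $n$, because we use a height argument in place of the Lang--Weil estimate. In the last section we count the admissible polynomials. The case $q=2$, and the case of odd $n$ with $q\in\{4,8\}$, remain open.

\section{Auxiliary results}

Let $K$ be an algebraic closure of $F$ and let $\Tr=\Tr_{F/\fq}$. Orthogonal complements in $F$ refer to the form $\Tr(xy)$. We embed $F$ in $K^n$ by $x\mapsto(x^{q^i})_{i\in\Z_n}$, and in the same way $F^2$ in $K^{2n}$, whose coordinates are called $x_i,y_i$. The $K$-span of an $\fq$-subspace $U$ is denoted by $\ov U$. By Galois descent, these spans are exactly the subspaces invariant under $\phi\colon(v_i)\mapsto(v_{i-1}^q)$. For $m\mid n$, the subspace $U$ is $\F_{q^m}$-linear if and only if $\ov U$ is the direct sum of its projections onto the residue classes of coordinates modulo $m$. In that case the projection onto the class of $0$ plays the role of $\ov U$ for the ground field $\F_{q^m}$.

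Let $\Omega=K(b_0,\ldots,b_{n-1})$ be a rational function field. We write $\partial_i=\partial/\partial b_i$ and $b_S=(b_i)_{i\in S}$, and we let $\phi$ act on $\Omega$ by $b_i\mapsto b_{i+1}$ and $c\mapsto c^q$ for $c\in K$. A polynomial $f$ in the $b_i$ has \emph{type $d$} if its degree in each variable is at most $d$. We put
\[ \wt f(t)=f(t,t^q,\ldots,t^{q^{n-1}}). \]
The first lemma follows from the uniqueness of expansions in base $q$ and from the definition of $\phi$.

\begin{lemma}\label{le:subst}
\begin{itemize}
\item[(a)] If $f\neq0$ has type $d<q$ and involves only $b_0,\ldots,b_{k-1}$, then $\wt f\neq0$ and $\deg\wt f\leq d(q^k-1)/(q-1)$.
\item[(b)] Let $f=A+Bb_0+Cb_0^2$, where $A,B,C$ do not involve $b_0$, and let $\phi f=f$. Then $\wt A,\wt B,\wt C\in K[t^q]$, the derivative of $\wt f$ is $\wt B$, and
\[ \wt f^{\,q}+\wt f=(t^{q^n}+t)\bigl(\wt B+\wt C\,(t^{q^n}+t)\bigr). \]
\end{itemize}
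\end{lemma}

If $Z$ is a finite-dimensional $K$-space, the \emph{hull} of a subset of $Z\otimes\Omega$ is the smallest subspace $Z'\subseteq Z$ such that $Z'\otimes\Omega$ contains the subset.

\begin{lemma}\label{le:hull}
Let $S$ run over the classes of a partition of $\Z_n$, and let $v_S\in Z\otimes K(b_S)$. Suppose that $\sum_S\mu_Sv_S=0$ with all $\mu_S\in\Omega^*$. Then the $\Omega$-span of the $v_S$ is $Z'\otimes\Omega$, where $Z'$ is their hull.
\end{lemma}
\begin{proof}
Any one of the $v_S$ can be omitted without changing the span. Hence the reduced echelon basis of the span involves none of the variables.
\end{proof}

The next lemma is our source of rational points. Its proof compares a point of a biquadratic curve with a Frobenius image, an idea that goes back to Manin's elementary proof of Hasse's theorem \cite{Manin}.

\begin{lemma}\label{le:root}
Let $q\geq16$ and $n\geq3$. Let $\delta$ be a square-free polynomial of type $2$ with $\phi\delta=\delta$ and $\partial_0\delta\neq0$. If $\delta$ has an irreducible factor $g$ over $K$ with $\phi g=g$, then $\wt\delta$ has a simple root in $F$.
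\end{lemma}
\begin{proof}
Put $u=1+q+\cdots+q^{n-2}$, so that $q^{n-1}>15u$. The factor $g$ has the same degree in every variable.

Suppose first that this degree is $1$. Write $g=A+Bb_0$ and $\delta=gg_1$. The resultants of $A,B$ and of $g,g_1$, as linear polynomials in $b_{n-1}$, are nonzero and have type $2$. So $\gcd(\wt A,\wt B)$ and $\gcd(\wt g,\wt g_1)$ have degree at most $2u$. Since $\wt A,\wt B\in K[t^q]$, a root of $\wt g$ of multiplicity $e\geq2$ has multiplicity at least $e-1$ in $\gcd(\wt A,\wt B)$. As $\deg\wt g\geq q^{n-1}>6u$, some root of $\wt g$ is a simple root of $\wt\delta$. It lies in $F$ by Lemma \ref{le:subst}(b) applied to $g$.

From now on $\delta$ is irreducible and has degree $2$ in every variable.

\medskip
\noindent\textbf{Step 1: identities.} Over an algebraically closed field of characteristic $2$, consider
\[ e(S,Y)=A(Y)+B(Y)S+C(Y)S^2, \]
where $A,B,C$ have degree at most $2$ and $B\neq0$. Put $D=AC$, and let $A_j,B_j,C_j,D_j$ be the coefficients of $Y^j$. For indeterminates $Y_1,Y_2,\eta_1,\eta_2$ put $d=Y_1+Y_2$, $p=Y_1Y_2$, $G=D_1B_2+D_3B_0$ and
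\begin{align*}
N={}&B(Y_2)\eta_1+B(Y_1)\eta_2+d(D_1+D_3p),\\
H={}&(B_0^2D_2+B_1^2D_0+D_1^2+B_0B_1D_1)+(B_0^2D_4+B_2^2D_0)d^2\\
&+(B_2^2D_2+B_1^2D_4+D_3^2+B_1B_2D_3)p^2+G(B_0d+B_1p+B_2dp).
\end{align*}
With $\rho_i=\eta_i^2+B(Y_i)\eta_i+D(Y_i)$, direct expansion gives
\begin{equation}\label{eq:NH}
N^2+B(Y_1)B(Y_2)N+d^2H=B(Y_2)^2\rho_1+B(Y_1)^2\rho_2.
\end{equation}
Moreover, every $f=f_0+f_1Y+f_2Y^2$ satisfies
\begin{equation}\label{eq:Bf}
B(Y_2)f(Y_1)+B(Y_1)f(Y_2)+d\bigl((Bf)_1+(Bf)_3\,p\bigr)=d^2(B_0f_2+B_2f_0).
\end{equation}
Define
\[ \Phi(\theta;Y_1,Y_2)=d^2\theta^2+B(Y_1)B(Y_2)\theta+H, \]
and say that $e$ \emph{splits} if $f^2+Bf=D$ for some polynomial $f(Y)$.

If $e$ splits, take $\eta_i=f(Y_i)$. Then \eqref{eq:NH} and \eqref{eq:Bf} show that $\Phi(\theta;Y_1,Y_2)=0$ for the constant $\theta=B_0f_2+B_2f_0$. Conversely, suppose that $\Phi(\theta;y,Y_2)=0$ identically in $Y_2$, for constants $\theta,y$ with $B(y)\neq0$. Put $Y_1=y$, choose $\eta_1$ with $\rho_1=0$, and define the polynomial $\eta_2$ by $N=d^2\theta$. Then \eqref{eq:NH} gives $\rho_2=0$, so $e$ splits. Comparing coefficients in $\Phi$, we see that $e$ splits if and only if some $\theta$ satisfies
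\begin{equation}\label{eq:split}
\begin{aligned}
\theta B_1&=G,\\
B_0^2(\theta+D_2)&=B_1^2D_0+D_1^2+B_0B_1D_1,\\
B_2^2(\theta+D_2)&=B_1^2D_4+D_3^2+B_1B_2D_3,\\
\theta^2+\theta B_0B_2&=B_0^2D_4+B_2^2D_0.
\end{aligned}
\end{equation}

\medskip
\noindent\textbf{Step 2:} \emph{$e=\delta(S,b_1,\ldots,b_{n-2},Y)$ does not split over the algebraic closure of $k_0=K(b_1,\ldots,b_{n-2})$.}

Put $\gamma_0=D(b_{n-1})/B(b_{n-1})^2$ and $\gamma_i=\phi^i\gamma_0$. Thus $\gamma_i$ is the Artin--Schreier invariant of $\delta$ as a quadratic in $b_i$, and it does not involve $b_i$. Let $\wp=\{f^2+f:f\in\Omega\}$. Since $\delta$ is irreducible, $\gamma_0\notin\wp$.

If $e$ splits, then the function field of $e=0$ over $k_0$ equals $k_1(Y)$ for a separable quadratic extension $k_1$ of $k_0$. Having degree $2$ over $k_0(S)$, it also equals $k_1(S)$. Hence $\gamma_0\equiv\gamma_{n-1}$ modulo $\wp$, and by applying $\phi$ we find that all the $\gamma_i$ are congruent. So we stay in the class of $\gamma_0$ when we replace $b_i$ by a general constant in any representative. Doing this for each $i$ in turn gives a representative in $K\subseteq\wp$, a contradiction.

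\medskip
\noindent\textbf{Step 3:} \emph{$\wt e=\delta(S,t^q,\ldots,t^{q^{n-2}},Y)$ does not split over the algebraic closure of $K(t)$.}

By Lemma \ref{le:subst}(a), the coefficients of $e$ and those of $\wt e$ satisfy the same relations of degree at most $7$. So it suffices to express the solvability of \eqref{eq:split} by such relations. If $B_1\neq0$, then substituting $\theta=G/B_1$ gives relations of degrees $5$, $5$ and $6$.

Let $B_1=0$. Since $B\neq0$ and $\partial e/\partial Y=A_1+C_1S^2\neq0$, we may assume that $B_0A_1\neq0$, after reversing the order of the coefficients in $Y$ or in $S$. Put $\mu=D_1/B_0$ and $\nu=(A_0B_2+A_2B_0)/A_1$. The first three equations in \eqref{eq:split} say that $G=0$ and $\theta=D_2+\mu^2$. From $G=0$ we get $C_0B_2+C_2B_0=\nu C_1$ and then $A_0C_2+A_2C_0=\mu\nu$. The last equation becomes
\[ (\mu^2+A_1C_1)(\mu^2+A_1C_1+\nu^2+B_0B_2)=0. \]
After clearing denominators, the two factors have degrees $4$ and $6$, as required.

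\medskip
\noindent\textbf{Step 4: heights.} Suppose that $\wt\delta$ has no simple root in $F$. We apply the notation of Step 1 to $\wt e$. Let $h$ be the absolute logarithmic height on the algebraic closure of $K(t)$, with $h(t)=1$. The height of a nonzero polynomial is that of its projective coefficient vector. By Gauss's lemma it is the sum of the heights of the roots.

Write $\wt e(t,Y)=A_*+B_*Y+C_*Y^2$. The three coefficients have degree at most $2u$ and $C_*\neq0$, so there is a root $y$ with $h(y)\leq u$. We have $B(y)\neq0$, because the resultant of $\delta$ and $\partial_0\delta$ with respect to $b_{n-1}$ is nonzero and has type $8$. Put $w=t^{q^{n-1}}$. Since $\phi\delta=\delta$, both
\[ (S_1,Y_1)=(t,y)\qquad\text{and}\qquad(S_2,Y_2)=(y^q,w) \]
are zeros of $\wt e$. Take $\eta_i=C(Y_i)S_i$, so that $\rho_i=0$. Now $d=y+w\neq0$, and by \eqref{eq:NH} the element $\theta=(N+B(y)B(w))/d^2$ satisfies
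\begin{equation}\label{eq:theta}
\Phi(\theta;y,w)=0\qquad\text{and}\qquad\theta N=H.
\end{equation}

\medskip
\noindent\textbf{Claim:} $|\theta|\leq1$ at every place of $K(t,y)$ above a point $t=\tau\in K$.
\medskip

By \eqref{eq:theta}, this holds as soon as
\begin{equation}\label{eq:enough}
|B(Y_1)B(Y_2)|\leq|d|^2\qquad\text{and}\qquad|H|\leq|d|^2.
\end{equation}
If $|d|\geq1$, then $|y|\leq|d|$ and \eqref{eq:enough} is clear. Let $|d|<1$. Then $\tau$ is a root of
\begin{equation}\label{eq:deltad}
\wt\delta=\wt e(t,w)=d(B_*+C_*d).
\end{equation}
If this root is simple, then $\tau\notin F$ and $B(w)=\wt\delta\,'$ is a unit. Lemma \ref{le:subst}(b) gives $N\equiv B(w)C(w)(t+t^{q^n})\equiv B(w)^2$ at the place, so $\theta=H/N$ is integral.

Let $\tau$ be a multiple root and put $\pi=t+\tau$. Since $B_*^q=B(w)$, we have $|B_*|\leq|\pi|$. Multiplying \eqref{eq:deltad} by $C_*$ then shows that $|C_*d|\leq|\pi|$. Translate $S$ by $\tau$ and $Y$ by $w$. By \eqref{eq:Bf} the first translation changes $\theta$ by $\tau(B_0C_2+B_2C_0)$, and the second changes it by $wD_3$. Both elements are integral, so we may work with the translated polynomial. For this polynomial $Y_1=d$ and $Y_2=0$, the coefficients still lie in $K[t^q]$, and
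\[ \sum_{j=0}^2(A_j+B_j\pi+C_j\pi^2)Y^j=\wt\delta+B_*Y+C_*Y^2. \]
Hence $|(A_j+B_j\pi+C_j\pi^2)d^j|\leq|\pi d|$ for each $j$. The nonzero summands have orders at $\tau$ that are distinct modulo $q$, so each summand satisfies this bound. Therefore $|B_j|\leq|d|^{1-j}$ and $|D_j|\leq|d|^{2-j}$ for all $j$. This gives \eqref{eq:enough} and proves the claim.

At a place above $t=\infty$, put $M=|t|^{2u}$ and $\|y\|=\max(1,|y|)$. The coefficients of $\wt e$ are bounded by $M$, and $|y|\leq M<|w|=|d|$. So \eqref{eq:theta} gives $|\theta|\leq M^2\|y\|^2$. The coefficients of the polynomial $\Phi(\theta;y,Y)$ are thus bounded by $M^4\|y\|^6$ at the infinite places and by $\max(1,|y|)^2$ at the others. This polynomial is nonzero by Steps 1 and 3, and its height is at most $8u+6h(y)\leq14u$. But it has the root $w$, of height $q^{n-1}>15u$. This is a contradiction.
\end{proof}

For $\fq$-subspaces $I,J$ of $F$, let $IJ$ be the span of the products of their elements. We will use the linear Kneser theorem of Hou, Leung and Xiang.

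\begin{lemma}\cite{HLX}\label{le:kneser}
Let $I,J$ be nonzero $\fq$-subspaces of $F$, and let $H$ be the field $\{x\in F:xIJ\subseteq IJ\}$. Then $\dim IJ\geq\dim I+\dim J-\dim H$.
\end{lemma}

The last two lemmas of this section recognize a subfield from a pair of subspaces.

\begin{lemma}\label{le:squares}
Let $q\geq4$, and let $I,J$ be $\fq$-subspaces of $F$ of dimension $a$, where $0<2a<n$. Suppose that $J\cap\mu^2I\neq0$ for every $\mu\in F^*$ with $\mu\in J+\mu^2I$. Then $IJ$ is closed under squaring and $\dim IJ\leq2a-1$.
\end{lemma}
\begin{proof}
Let $\Sigma=\{\mu\in F^*:\mu\in J+\mu^2I\}$ and $e(\mu)=\dim(J\cap\mu^2I)$. For $c\in I$, the additive map $\mu\mapsto\mu+\mu^2c$ sends at least $q^a$ elements into $J$. Each $\mu\in\Sigma$ occurs for exactly $q^{e(\mu)}$ values of $c$. Since $e(\mu)\geq1$, we obtain
\begin{equation}\label{eq:many}
\sum_{\mu\in\Sigma}\frac{q^{e(\mu)}-1}{q-1}\geq\sum_{\mu\in\Sigma}q^{e(\mu)-1}\geq q^{a-1}(q^a-1).
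\end{equation}

Choose bases $\alpha_1,\ldots,\alpha_a$ of $J$ and $\beta_1,\ldots,\beta_a$ of $I$. Put $s=2a-1$ and $\lambda_i=b_i^2$, and let $\mathcal M$ be the square matrix with rows
\[ \bigl(\alpha_1^{q^i},\ldots,\alpha_a^{q^i},\lambda_i\beta_1^{q^i},\ldots,\lambda_i\beta_a^{q^i}\bigr),\qquad0\leq i\leq s. \]
Then $\det\mathcal M=f^2$, where $f=f_0+f_1b_s$ has type $1$. Border $\mathcal M$ by the column $(b_0,\ldots,b_s)^T$ and the row $(0,\ldots,0,\beta_1^{q^s},\ldots,\beta_a^{q^s},0)$, and let $g$ be the resulting determinant. The new row can be used to remove $\lambda_s$, and the cofactor of $b_s$ is $f_1^2$. So $g+f_1f$ has type $2$ and involves only $b_0,\ldots,b_{s-1}$.

A Moore determinant $\det(z_k^{q^i})$ is the product of the nontrivial $\fq$-linear combinations of the $z_k$, taken up to scalars \cite[Lemma 3.51]{LN}. Hence $\wt f$ has degree $(q^{2a}-q^a)/(q-1)\geq q^s$, which gives $f_1\neq0$. Also, $\wt f$ vanishes at $\mu\in\Sigma$ to order at least $(q^{e(\mu)}-1)/(q-1)$. The same holds for $\wt g$. Indeed, $\wt g$ is a linear combination of Moore determinants of $2a$ of the elements $\alpha_k$, $t^2\beta_k$, $t$, and at $t=\mu$ all these elements lie in a space of dimension $2a-e(\mu)$. Since $2(q^s-1)/(q-1)<q^{a-1}(q^a-1)$, it follows from \eqref{eq:many} and Lemma \ref{le:subst}(a) that $g=f_1f$.

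Now put $b_s=f_0/f_1$. Then $\mathcal M$ is a matrix of rank $s$ over $k=K(\lambda_0,\ldots,\lambda_{s-1})$. Its right kernel gives $c\in\ov I\otimes k$ and $j\in\ov J\otimes k$ with
\begin{equation}\label{eq:jc}
j_i=\lambda_ic_i\qquad(0\leq i\leq s).
\end{equation}
Let $\xi$ span its left kernel. As $f_1\neq0$, both $c_s$ and $\xi_s$ are nonzero, and we scale so that $\xi_s=c_s$. From $g=0$ we get $\sum\xi_ib_i=0$. Squaring and taking differentials in $k$ gives $\sum\xi_i^2\,d\lambda_i=0$. Differentiating \eqref{eq:jc} and pairing with $\xi$ gives $\sum\xi_ic_i\,d\lambda_i=0$. These two relations coincide, because $d\lambda_0,\ldots,d\lambda_{s-1}$ are independent. Thus $\xi_i=c_i$ for all $i$ in the support $T$ of $\xi$.

Let $I_T,J_T\subseteq K^T$ be the projections of $\ov I,\ov J$. With respect to the standard form on $K^T$, put $I^0=I_T\cap J_T^\perp$ and $J^0=J_T\cap I_T^\perp$. The equation $\xi\mathcal M=0$ says that $c|_T\in I^0\otimes k$ and $j|_T\in J^0\otimes k$. For $i\in T\setminus\{s\}$, applying $\partial/\partial\lambda_i$ to \eqref{eq:jc} gives a vector of $J^0\otimes k+\lambda(I^0\otimes k)$ whose support is $\{i\}$ or $\{i,s\}$. So this sum has dimension at least $|T|-1$. Both summands contain $j|_T\neq0$, and hence $\dim I^0+\dim J^0\geq|T|$. Since $J_T\subseteq(I^0)^\perp$, we conclude that $J_T=J^0$.

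This means that $\sum_{i\in T}X^{q^i}$ vanishes on $IJ$. It then vanishes on the sum $U$ of all the images of $IJ$ under repeated squaring, so $\dim U\leq2a-1$. With $H$ as in Lemma \ref{le:kneser}, both $IJ$ and $U$ are $H$-spaces, and $\dim U<\dim IJ+\dim H$. Therefore $U=IJ$.
\end{proof}

\begin{lemma}\label{le:subfield}
Let $I,J$ be $\fq$-subspaces of $F$ of dimension $a>0$ such that the trace form is nondegenerate on $I\times J$. Suppose that $IJ\neq F$, that $IJ$ is closed under squaring and that $\dim IJ\leq2a-1$. Then $I\subseteq cF_0$ and $J\subseteq c^{-1}F_0$ for some $c\in F^*$ and some field $F_0$ with $\fq\subseteq F_0\subsetneq F$.
\end{lemma}
\begin{proof}
Take nonzero $c\in I$ and $j\in J$, and suppose first that $I\subseteq cF_0$ for a proper subfield $F_0$. If some $j'\in J$ were outside $jF_0$, then $Ij\oplus Ij'\subseteq IJ$ would have dimension $2a$. So $J\subseteq jF_0$, and $(cj)^2\in IJ\subseteq cjF_0$ gives $cj\in F_0$, as required. By symmetry, it remains to find a contradiction when neither $I$ nor $J$ lies in a multiple of a proper subfield.

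Let $H$ be as in Lemma \ref{le:kneser}. That lemma gives $\dim HI+\dim HJ<2a+\dim H$. So $HI$ and $HJ$ both have dimension $a'=\lceil a/\dim H\rceil$ over $H$. It follows that $\Tr_{F/H}(xy)$ is nondegenerate on $HI\times HJ$ and that $\dim_HIJ\leq2a'-1$. We may therefore assume that $H=\fq$.

For $P\subseteq\Z_n$, let $g_P$ be the bilinear form $\sum_{i\in P}c_ij_i$ on $\ov I\times\ov J$, and write $g_i=g_{\{i\}}$. The linear relations among the $g_i$ form the annihilator of $\ov{IJ}$. This space is closed under squaring of coordinates, so it is defined over $\F_2$. Let $\langle T\rangle$ be the $\F_2$-span of the $g_i$ with $i\in T$. Then $\dim\langle\Z_n\rangle=\dim IJ$. Since $H=\fq$, only scalar diagonal matrices preserve $\ov{IJ}$, so $\langle T\rangle\cap\langle\Z_n\setminus T\rangle\neq0$ whenever $\emptyset\neq T\neq\Z_n$. By our assumption, no two coordinates are proportional on $\ov I$ or on $\ov J$. Hence
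\begin{equation}\label{eq:rank2}
\rk(g_i+g_{i'})=2\qquad(i\neq i').
\end{equation}

We now use ear decompositions of this binary matroid. An \emph{ear} of $T$ is a set $P\subseteq\Z_n\setminus T$ with $g_P\neq0$ which is minimal among the nonempty sets with $g_P\in\langle T\rangle$. By the above, every $T\neq\emptyset,\Z_n$ has an ear. Call a set \emph{reachable} if it arises from a singleton by adding ears one after another. With $I_T,J_T$ denoting projections of $\ov I,\ov J$, put
\[ \epsilon(T)=\dim\langle T\rangle+1-\dim I_T-\dim J_T. \]
Let $P$ be an ear of $T$. Let $I^0\subseteq I_P$ and $J^0\subseteq J_P$ be the projections of the vectors that vanish on $T$. As $g_P\in\langle T\rangle$, we have $I^0\perp J_P$ and $J^0\perp I_P$, so $\dim I^0+\dim J^0+\rk g_P\leq|P|$. Therefore
\[ \epsilon(T\cup P)-\epsilon(T)=|P|-1-\dim I^0-\dim J^0\geq\rk g_P-1\geq0. \]
But $\epsilon$ vanishes on singletons and $\epsilon(\Z_n)\leq0$. So every ear $P$ of a reachable set satisfies $\rk g_P=1$ and $\dim I^0+\dim J^0=|P|-1$. In particular $|P|\neq2$, by \eqref{eq:rank2}.

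\medskip
\noindent\textbf{Claim:} Every reachable set that is not a singleton can be reached in such a way that the last ear has at least three elements.
\medskip

A first ear has at least three elements, by \eqref{eq:rank2}. By induction it suffices to treat $T\cup P\cup\{e\}$, where $T$ is reachable, $P$ is an ear of $T$ with $|P|\geq3$, and $\{e\}$ is an ear of $T\cup P$. If $g_e\in\langle T\rangle$, add $e$ before $P$. Otherwise $P$ is a disjoint union of nonempty sets $P',P''$ such that $g_e+g_{P'}$ and $g_e+g_{P''}$ lie in $\langle T\rangle$. At most one of these two forms is zero, and a part whose form is zero is not a singleton. So we can label the parts with $g_e+g_{P'}\neq0$ and $|P''|\geq2$. Then $P'\cup\{e\}$ and $P''$ are successive ears, and the claim follows.

Write $\Z_n=T\cup P$ as in the claim. Then $I^0$ or $J^0$ is nonzero; say that $0\neq c\in\ov I$ vanishes on $T$. For every $j\in\ov J$ we get $\sum_ic_ij_i=g_P(c,j)=0$, because $g_P\in\langle T\rangle$. This contradicts the nondegeneracy of the trace form.
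\end{proof}

\section{Classification of the bilinear permutation polynomials}

This section is devoted to the following two theorems.

\begin{theorem}\label{th:main}
Let $q$ be a power of $2$ and let $n$ be a positive integer such that \eqref{eq:range} holds. Let $L$ be a $q$-polynomial over $F=\F_{q^n}$. Then $XL(X)$ permutes $F$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $L=\alpha X$ with $\alpha\in F^*$;
\item[(b)] $L$ is a polynomial \eqref{eq:binomial} or the inverse of one;
\item[(c)] $L$ is equivalent to the lift \eqref{eq:lift} of an admissible $q$-polynomial over a field $F_0$, where $\fq\subseteq F_0\subsetneq F$ and $[F:F_0]$ is odd.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:two}
Let $q\geq4$ and $n$ be powers of $2$, and let $L$ be a $q$-polynomial over $\F_{q^n}$. Then $XL(X)$ permutes $\F_{q^n}$ if and only if $L=\alpha X$ with $\alpha\neq0$.
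\end{theorem}

\begin{remark}
In case (c), the extension $F_0/\fq$ again satisfies \eqref{eq:range}. So every admissible polynomial comes from one of type (a) or (b) by a sequence of lifts and equivalences. Under \eqref{eq:range}, this also determines all spreads of $F^2$ by $\fq$-subspaces which consist of the two axes and one orbit of the group $\{\mathrm{diag}(t,t^{-1}):t\in F^*\}$.
\end{remark}

The proofs require several lemmas. On $K^{2n}$, let $\omega_i(v,v')=x_i(v)y_i(v')+x_i(v')y_i(v)$, and define
\[ \cQ_b=\sum_ib_ix_iy_i,\qquad\cB_b=\sum_ib_i\omega_i. \]
Thus $\cB_b$ is the polar form of $\cQ_b$. For $b\in F$ we substitute $b_i=b^{q^i}$, and then $\cQ_b(x,y)=\Tr(bxy)$ on $F^2$. The first lemma is standard; compare \cite{Feng}.

\begin{lemma}\label{le:radical}
Let $W$ be admissible and let $b\in F^*$. Then $\cQ_b$ does not vanish identically on the radical of $\cB_b|_W$.
\end{lemma}
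\begin{proof}
Let $\chi$ be a nontrivial additive character of $\fq$. Since $W$ is admissible, the sum of $\chi(\cQ_b(w))$ over $W$ is zero. Its square is $q^n$ times the same sum taken over the radical.
\end{proof}

For a subspace $Z\subseteq K^{2n}$, let $R(Z)$ be the radical of $\cB_b$ on $Z\otimes\Omega$. Call an $n$-dimensional $\fq$-subspace $W$ of $F^2$ \emph{regular over $\fq$} if $R(\ov W)$ has dimension $1$ and hull $\ov W$. The next lemma shows that every admissible subspace is close to one that is regular over some intermediate field. It is a cyclically symmetric form of the structure in Lov\'asz's matroid matching theorem \cite{Lovasz}, and we prove it directly.

\begin{lemma}\label{le:structure}
Let $W$ be admissible. There exist a divisor $m$ of $n$, an admissible $\F_{q^m}$-subspace $V$ that is regular over $\F_{q^m}$, and an $\fq$-subspace $N\subseteq V\cap W$ of dimension $n-a$, where $2a<m$. Moreover, no vector of $W\setminus N$ is $\cB_b$-orthogonal to $R(\ov V)$.
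\end{lemma}
\begin{proof}
Put $\kappa=\dim R(\ov W)$. If $\kappa=0$, then the Pfaffian of $\cB_b$ on $\ov W$ is nonzero. It has type $1$ because each $\omega_i$ has rank $2$. By Lemma \ref{le:subst}(a), $\cB_b|_W$ is then nondegenerate for some $b\in F^*$, against Lemma \ref{le:radical}. So $\kappa\geq1$. The hull of $R(\ov W)$ is $\phi$-invariant, and hence equals $\ov N$ for a nonzero subspace $N\subseteq W$. Let $a$ be its codimension. No $x_i$ vanishes on $\ov N$, so there is $r\in R(\ov W)$ with all $x_i(r)\neq0$.

Let $R'$ be the orthogonal complement of $\ov N$ in $\ov W\otimes\Omega$, which has dimension $a+\kappa$. We first show that $R'=R(\ov N)$. Differentiating $\cB_b(r,v)=0$ for $v\in\ov W$ gives
\begin{equation}\label{eq:diff}
\omega_i(r,v)=\cB_b(\partial_ir,v).
\end{equation}
Let $w\in R'$. Since $\partial_ir\in\ov N\otimes\Omega$, we get $\omega_i(r,w)=0$. So $(x_i,y_i)(w)=c_i\cdot(x_i,y_i)(r)$ with $c_i\in\Omega$. For a new indeterminate $\varepsilon$, the vector $r+\varepsilon w$ lies in the radical of $\cB_{b'}$ on $\ov W\otimes\Omega(\varepsilon)$, where $b'_i=b_i/(1+\varepsilon c_i)$. The $b'_i$ are algebraically independent over $K$, so this radical lies in $\ov N\otimes\Omega(\varepsilon)$. Hence $w\in\ov N\otimes\Omega$, as required. Note that $R'$ has hull $\ov N$.

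The analogue of \eqref{eq:diff} for $\ov N$ shows that each $\omega_i$ vanishes on $R'\times R'$. So $R'_i=\{v\in R':x_i(v)=y_i(v)=0\}$ is a hyperplane of $R'$. The equivalence relation $R'_i=R'_{i'}$ on $\Z_n$ is invariant under translation, so its classes $S$ are the residue classes modulo a divisor $m$ of $n$. The projection of $R'$ onto the coordinates in $S$ is a line $\Omega r_S$. If $i\notin S$, then $R'_i$ projects onto this line, and $R'_i$ stays in the radical when $b_i$ is replaced by $b_i+\varepsilon$. The line is therefore independent of $b_i$, and we can choose $r_S$ with coordinates in $K(b_S)$.

The hull of $r_S$ is the projection of $\ov N$ onto $S$. The direct sum of these hulls is $\ov V$ for an $\F_{q^m}$-subspace $V\supseteq N$. Some vector $\sum\mu_Sr_S$ of $R'$ has all $\mu_S\neq0$, and this allows us to use Lemma \ref{le:hull} twice.

We apply it first to the functionals $\cB_b(r_S,\cdot)$ on $\ov N$. They vanish on $R'$, so their hull vanishes on $R'$ and hence on $\ov N$. Thus each $r_S$ is orthogonal to $\ov N$, and so to $\ov V$. It follows that $R'=(\ov N\otimes\Omega)\cap\bigoplus\Omega r_S$.

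We apply it next to the images of the $r_S$ in $(\ov V/\ov N)\otimes\Omega$, and find that they span this space. Hence $R(\ov V)=\bigoplus\Omega r_S$ and $\dim V/N=m-a-\kappa\geq0$. Now $\dim V-n=m-2a-\kappa$ is a multiple of $m$ that lies strictly between $-m$ and $m$. So $\dim V=n$ and $m=2a+\kappa$, and $V$ is regular over $\F_{q^m}$. A vector of $W$ orthogonal to $R(\ov V)$ is orthogonal to $R'$, and therefore lies in $N$.

Finally, suppose that $xy$ takes the same value at distinct $v,v'\in V$. Since $2a<m$, there is $\lambda\in\F_{q^m}^*$ with $\lambda v,\lambda v'\in N$. This contradicts the admissibility of $W$.
\end{proof}

Let $W$ be regular over $\fq$. Then $n$ is odd, since $\cB_b$ is alternating. Fix a basis of $W$, and let $r$ be the vector of principal Pfaffians of order $n-1$ of $\cB_b|_{\ov W}$. Explicitly, for a linear form $\ell$ on $\ov W$,
\begin{equation}\label{eq:pf}
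\ell(r)=\sum_{|T|=(n-1)/2}\det(\ell,\,x_i,y_i:i\in T)\prod_{i\in T}b_i.
\end{equation}
The vector $r$ spans $R(\ov W)$, so $\ell(r)\neq0$ for $\ell\neq0$. For $b\in F$, the vector $r(b)\in W$ spans the radical of $\cB_b|_W$ whenever it is nonzero. Put
\[ X_i=x_i(r),\qquad Y_i=y_i(r),\qquad\delta=\cQ_b(r)=\sum_ib_iX_iY_i. \]
By \eqref{eq:pf}, $X_i$ and $Y_i$ are homogeneous of degree $(n-1)/2$, have type $1$ and do not involve $b_i$. Also $\phi X_i=X_{i+1}$ and $\phi Y_i=Y_{i+1}$. So $\delta$ is homogeneous of degree $n$, has type $2$ and is fixed by $\phi$. Since $r$ lies in the radical,
\begin{equation}\label{eq:grad}
\partial_i\delta=X_iY_i.
\end{equation}

\begin{lemma}\label{le:regular}
Let $q\geq16$ and $n>1$, and let the graph $W$ of $L$ be admissible and regular over $\fq$. Then $L$ or $L^{-1}$ equals $\alpha X^{q^s}+\beta X^{q^{n-s}}$ with $\gcd(s,n)=1$. Moreover, $\delta$ is a product of $n$ linear forms which, up to scalars, form a single orbit of length $n$ under $\phi$.
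\end{lemma}
\begin{proof}
Both the $x_i$ and the $y_i$ form a basis of the dual of $\ov W$. So the $X_i$ are linearly independent, each $Y_i$ is a nonzero linear combination of them, and $Y_0=\sum a_lX_l$ if $L=\sum a_lX^{q^l}$. Replacing $L$ by $L^{-1}$ interchanges $X_i$ and $Y_i$. Note that $W$ is not $\F_{q^m}$-linear for any $m>1$, since otherwise $m$ would divide $\dim R(\ov W)$.

By \eqref{eq:grad}, a repeated factor of $\delta$ would divide every $X_iY_i$, and so would involve no variable. Thus $\delta$ is square-free. A simple root $b\in F$ of $\wt\delta$ would have $r(b)\neq0$ and $\cQ_b(r(b))=0$, against Lemma \ref{le:radical}. By Lemma \ref{le:root}, no irreducible factor of $\delta$ is fixed by $\phi$. The same is true up to scalars, since a factor can be rescaled.

Suppose that an irreducible factor $g$ involves all the variables. Then $\delta$ is a scalar multiple of $g\cdot\phi g$, which is impossible because $n$ is odd. So every irreducible factor misses some $b_i$. By \eqref{eq:grad} it divides $X_i$ or $Y_i$, and hence it has type $1$.

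If $\delta$ has type $1$, then it is a scalar multiple of $b_0\cdots b_{n-1}$. All the $X_i$ and $Y_i$ are then monomials, so $Y_0=\alpha X_s$ and $L=\alpha X^{q^s}$ for some $s$. By the first paragraph $\gcd(s,n)=1$, and we are done.

Otherwise each variable occurs in exactly two irreducible factors. Let $\Gamma$ be the multigraph whose vertices are the factors and whose edge $i\in\Z_n$ joins the two factors involving $b_i$. The map $\phi$ acts on $\Gamma$ and is transitive on the edges. By \eqref{eq:grad}, and since $X_i$ and $Y_i$ have type $1$, the following holds:
\begin{itemize}
\item[($*$)] every vertex that is not an end of the edge $i$ divides $X_i$ or $Y_i$, and two adjacent vertices never divide the same one.
\end{itemize}

\medskip
\noindent\textbf{Case 1:} $\Gamma$ is disconnected. The edge sets of its components are the residue classes $S_j$ modulo some $m\geq3$. By ($*$), each component is bipartite. Let $G_j$ and $H_j$ be the products of the two colour classes of the $j$th component. Both involve all the variables $b_{S_j}$. Their degrees add up to the odd number $n/m$, so they are different. If $l\notin S_j$, then one of $G_j,H_j$ divides $X_l$ and the other divides $Y_l$, and the degree of $X_l$ in $b_{S_j}$ tells us which.

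By \eqref{eq:grad}, $X_l$ and $Y_l$ are homogeneous in each set $b_{S_j}$. The multidegree of $X_l$ is that of $X_0$ shifted cyclically by $l$. The $m$ shifts are distinct, because the total degree $(n-1)/2$ is prime to $m$. Hence $Y_0$ is a combination of the $X_l$ with $l$ in a single class $S_j$. Here $j\neq0$, since $X_0$ and $Y_0$ have different degrees in $b_{S_1}$. All these $X_l$ are divisible by the same one of $G_0,H_0$. So $Y_0$ involves $b_0$, a contradiction.

\medskip
\noindent\textbf{Case 2:} $\Gamma$ is connected and $\phi$ has two orbits $\{g_j\}$ and $\{h_j\}$ on the vertices. Every edge joins the two orbits. So we can number the factors so that $g_j$ involves exactly the class of $j$ modulo $m_1$, and $h_j$ exactly the class of $j$ modulo $m_2$, where $m_1,m_2\geq3$ divide $n$. By connectedness $\gcd(m_1,m_2)=1$, so every $g_j$ is adjacent to every $h_{j'}$.

By ($*$), we may assume that $g_j\mid X_0$ and $h_j\mid Y_0$ for all $j\neq0$. Then every $X_l$ lies in the prime ideal $(g_1,g_2)$, and so does $Y_0$. But $Y_0$ is a product of polynomials, each of which involves only one class modulo $m_2$. None of them lies in $(g_1,g_2)$, because $g_1$ and $g_2$ have disjoint sets of variables and each has a variable outside that class. This is a contradiction.

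\medskip
\noindent\textbf{Case 3:} $\Gamma$ is connected and $\phi$ is transitive on the vertices. Then $\Gamma$ is a cycle of some length $m\geq3$, possibly with multiple edges, and $\phi$ acts as a rotation. The sets of parallel edges are the residue classes modulo $m$, so $m\mid n$. Number these classes $S_j$ and the factors $g_j$ along the cycle, so that $0\in S_0$ and $g_j$ involves $S_j\cup S_{j+1}$. Each $g_j$ has degree $n/m=2h+1$. Put
\[ G_j=g_{j+1}g_{j+3}\cdots g_{j+m-2}. \]
By ($*$), we may assume that $G_0\mid X_0$. Then $X_l=X'_lG_j$ for $l\in S_j$, where $X'_l\in K[b_{S_j}]$ is homogeneous of degree $h$. For a fixed $i\in S_0$ we obtain
\begin{equation}\label{eq:cycle}
X'_iY_i=(\partial_ig_0)G_1+(\partial_ig_{-1})G_{-1},\qquad Y_i=\sum_jZ_jG_j,
\end{equation}
where each $Z_j\in K[b_{S_j}]$ is a form of degree $h$. The first equation comes from \eqref{eq:grad}, and the second expresses $Y_i$ through the $X_l$.

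If $h=0$, then $S_{\pm1}=\{\pm s\}$ with $\gcd(s,n)=1$, and the first equation shows that $Y_0=\alpha X_s+\beta X_{-s}$. This gives both assertions of the lemma. It remains to exclude $h>0$.

\medskip
\noindent\textbf{Claim:} $Z_j=0$ for $j\neq\pm1$.
\medskip

Let $m\geq5$ and $j\neq\pm1$. Solve $g_{j-1}=0$ for a variable of $S_{j-1}$ and $g_j=0$ for a variable of $S_{j+1}$, leaving the other variables free. This makes every $G_l$ with $l\neq j$ vanish, so $X'_iZ_jG_j$ vanishes by \eqref{eq:cycle}. The variables of $X'_i$ stay algebraically independent, and so do those of $Z_j$ and those of each factor of $G_j$. Hence $Z_j=0$.

Let $m=3$ and suppose that $Z_0\neq0$. Then \eqref{eq:cycle} gives
\[ X'_iZ_0\,g_1=(\partial_ig_0+X'_iZ_1)\,g_2+g_0\,(\partial_ig_2+X'_iZ_2). \]
So the irreducible polynomial $g_1$ has rank exactly $2$ as a tensor in $K[b_{S_1}]\otimes K[b_{S_2}]$, say $g_1=p_1p_2'+p_1'p_2$ with $p_j,p_j'\in K[b_{S_j}]$. Comparing the two expressions for $g_1$ over $K(b_{S_0})$, we find
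\[ g_0=p_0p_1+p_0'p_1',\qquad g_2=\lambda(p_0p_2+p_0'p_2'), \]
with $p_0,p_0'\in K[b_{S_0}]$ and $\lambda\in K(b_{S_0})$. As $g_0$ and $g_2$ are irreducible, $\lambda$ is a constant. Therefore $X'_lY_l=\partial_l(g_0g_2)=\lambda\,\partial_l(p_0p_0')\,G_0$ for all $l\in S_0$. Applying $\phi$, we see that $r=\sum_jG_jr_j$, where $r_j$ is supported on $S_j$ and has coordinates in $K(b_{S_j})$. The direct sum of the hulls of $r_0,r_1,r_2$ contains $\ov W$, with codimension at most $2$ by Lemma \ref{le:hull}. Both dimensions are multiples of $3$, so the two spaces are equal. Then $W$ is $\F_{q^3}$-linear, a contradiction. The claim is proved.

Now \eqref{eq:cycle} reads $(\partial_ig_0+X'_iZ_1)G_1=(\partial_ig_{-1}+X'_iZ_{-1})G_{-1}$. The factor $g_0$ divides $G_{-1}$ but not $G_1$, and the brackets have smaller degree than $g_0$. So both brackets vanish. Using the rotation, we conclude that $\partial_lg_0$ has bidegree $(h,h)$ in $(b_{S_0},b_{S_1})$ for every $l\in S_0\cup S_1$. A monomial of $g_0$ that contains a variable of $S_0$ thus has bidegree $(h+1,h)$. If $h>0$, it also contains a variable of $S_1$, and so has bidegree $(h,h+1)$. This is a contradiction.
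\end{proof}

We turn to the case $a>0$ of Lemma \ref{le:structure}, starting with a criterion for being a lift.

\begin{lemma}\label{le:lift}
Let $L\neq X$ be admissible, and put $M=L+X$, $I=M(F)$ and $J=(\ker M)^\perp$. Then the trace form is nondegenerate on $I\times J$. If $I\subseteq cF_0$ and $J\subseteq c^{-1}F_0$ for a field $\fq\subseteq F_0\subseteq F$, then $[F:F_0]$ is odd and $c^{-1}L(cX)$ is the lift of an admissible $q$-polynomial over $F_0$.
\end{lemma}
\begin{proof}
If $y=M(x)$ lies in $\ker M$, then $XL(X)$ takes the same value at $x$ and $x+y$. So $I\cap\ker M=0$, which is the first assertion. For the second we may assume that $c=1$. Then $M$ maps $F$ into $F_0$ and vanishes on $F_0^\perp=\ker\Tr_{F/F_0}$. If $[F:F_0]$ were even, we would have $I\subseteq F_0\subseteq\ker M$. So the degree is odd, and $L$ is the lift of its restriction to $F_0$.
\end{proof}

\begin{lemma}\label{le:perturb}
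Let $q\geq4$, let $W$ be the graph of an admissible $L$, and suppose that $a>0$ in Lemma \ref{le:structure}. Then $L$ is as in Theorem \ref{th:main}(c).
\end{lemma}
\begin{proof}
Put $Q=q^m\geq64$, $E=\F_Q$ and $k=n/m$. Let $r$ and $\delta$ be defined as above for the regular subspace $V$ over $E$, and let $\cB'_b$ be the analogue of $\cB_b$ over $E$. Then $\cB_{\lambda b}=\Tr_{E/\fq}(\lambda\cB'_b)$ for $b\in F$ and $\lambda\in E$. Let $\mathcal L$ be the $a$-dimensional $\fq$-space of $E$-linear forms $\ell$ on $V$ such that $\Tr_{E/\fq}\circ\,\ell$ vanishes on $N$. For $b\in F$ define the $\fq$-subspaces
\[ I_b=\{\cB'_b(r(b),w):w\in W\},\qquad J_b=\{\ell(r(b)):\ell\in\mathcal L\} \]
of $E$, and call $b$ \emph{good} if both have dimension $a$. For $0\neq\ell\in\mathcal L$ and $w\in W\setminus N$, the polynomials $\ell(r)$ and $\cB'_b(r,w)$ in $k$ variables have type $1$. They are nonzero, the first by regularity and the second by the last assertion of Lemma \ref{le:structure}. An element $b$ is good exactly when none of them vanishes at $b$.

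Let $b$ be good. Then $\delta(b)\neq0$, by Lemma \ref{le:radical} applied to $V$. We have $N\cap Er(b)=J_b^\perp r(b)$, with complements taken in $E$, and hence $V=N+Er(b)$. So for $\lambda\in E^*$, the radical of $\cB_{\lambda b}|_N$ is $J_b^\perp r(b)$.

Suppose that $J_b\cap\lambda I_b=0$. A vector $w$ in the radical of $\cB_{\lambda b}|_W$ is orthogonal to $J_b^\perp r(b)$. So $\lambda\cB'_b(r(b),w)\in J_b\cap\lambda I_b=0$, and hence $w\in N$. This radical is therefore $(J_b+\lambda I_b)^\perp r(b)$. Since $\cQ_{\lambda b}(\mu r(b))=\Tr_{E/\fq}(\mu^2\lambda\delta(b))$, Lemma \ref{le:radical} shows that $\sqrt{\lambda\delta(b)}\notin J_b+\lambda I_b$. Thus Lemma \ref{le:squares} applies in $E$ to $I_b/\sqrt{\delta(b)}$ and $J_b/\sqrt{\delta(b)}$, and we obtain that
\begin{equation}\label{eq:closed}
I_bJ_b/\delta(b)\ \text{ is closed under squaring and has dimension at most }2a-1.
\end{equation}

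\medskip
\noindent\textbf{Case 1:} $k=1$. After multiplying $L$ by a scalar, $V=\{(x,x):x\in F\}$ and $r=(1,1)$. The element $b=1$ is good, $\delta(1)=1$, and $I_1,J_1$ are the spaces $I,J$ of Lemma \ref{le:lift}. The assertion follows from \eqref{eq:closed} and Lemmas \ref{le:subfield} and \ref{le:lift}.

\medskip
\noindent\textbf{Case 2:} $k>1$. Let $\mathcal U$ be the union of the $\fq$-subspaces of $E$ of codimension at least $2$ that are closed under squaring. If such a subspace has codimension $d$, then its orthogonal complement is the set of roots of a separable monic $q$-polynomial of degree $q^d$ over $\F_2$. Hence
\[ |\mathcal U|\leq\sum_{d\geq2}2^{d-1}Qq^{-d}\leq Q/4. \]
Fix $0\neq\ell\in\mathcal L$ and $w\in W\setminus N$. By \eqref{eq:closed}, every good $b$ is a zero of $\ell(r)\cB'_b(r,w)+c\delta$ for some $c\in\mathcal U$. These polynomials have type $2$, and they are nonzero. Indeed, $\ell(r)$ has degree $(k-1)/2\geq1$ and is fixed by the Frobenius map of $E$, so it cannot divide $\delta$ by Lemma \ref{le:regular} applied to $V$. Counting the good and the other elements of $F$ by Lemma \ref{le:subst}(a), we get
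\[ Q^k\leq\Bigl(\frac Q2+2q^a\Bigr)\frac{Q^k-1}{Q-1}. \]
This is false, because $q^a\leq Q/16$. So this case does not occur.
\end{proof}

We can now put these lemmas together.

\begin{proof}[Proof of Theorem \ref{th:main}]
The listed polynomials are admissible by \cite{BCHO,LC}, and we recall why. For \eqref{eq:binomial}, the map $x\mapsto xL(x)$ is the permutation $x\mapsto x^{\sigma+1}$ followed by $y\mapsto\alpha y+\beta y^{\sigma^{-1}}$, which is invertible by the norm condition. For \eqref{eq:lift}, write $x=x_0+z$ with $x_0\in F_0$ and $\Tr_{F/F_0}(z)=0$. Then $xL(x)=x_0L_0(x_0)+(z^2+cz)$ with $c=x_0+L_0(x_0)\in F_0$, and $z\mapsto z^2+cz$ permutes the kernel of the trace.

Conversely, let $L$ be admissible and apply Lemma \ref{le:structure} to its graph $W$. If $a>0$, then (c) holds by Lemma \ref{le:perturb}. If $a=0$, then $W=V$ is regular over $\F_{q^m}$. In particular $n/m$ is odd, so $q^m\geq16$ by \eqref{eq:range}. If $m=n$, then (a) holds. Otherwise, by Lemma \ref{le:regular}, $L$ or $L^{-1}$ equals $\alpha X^\sigma+\beta X^{\sigma^{-1}}$, where $\sigma$ generates $\mathrm{Gal}(F/\F_{q^m})$. This polynomial is invertible and $\sigma^2$ generates the same group. So $\alpha$ and $\beta$ have different norms by Hilbert's Theorem 90, and (b) holds.
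\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
This is trivial for $n=1$. For $n>1$, condition \eqref{eq:range} holds, and cases (b) and (c) of Theorem \ref{th:main} would require an odd divisor of $n$ greater than $1$.
\end{proof}

\section{The number of bilinear permutation polynomials}

Let $\Lambda(n,q)$ be the number of admissible $q$-polynomials over $\F_{q^n}$. Let $\varphi$ and $\mu$ denote the functions of Euler and M\"obius. Theorem \ref{th:main} gives a recursion for $\Lambda(n,q)$ in which only odd divisors of $n$ appear.

\begin{theorem}\label{th:count}
Assume \eqref{eq:range}, and let $n'$ be the largest odd divisor of $n$. Then
\[ \frac{\Lambda(n,q)}{q^n-1}=n'+\sum_{k\mid n',\,k>1}\frac{q^n-1}{q^{n/k}-1}\Bigl(\varphi(k)(q^{n/k}-2)-\mu(k)\bigl(\Lambda(n/k,q)-1\bigr)\Bigr). \]
In particular, if $n$ is an odd prime and $q\geq16$, then
\[ \Lambda(n,q)=n(q^n-1)\Bigl(1+(q-2)\frac{q^n-1}{q-1}\Bigr). \]
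\end{theorem}
\begin{proof}
There are $q^n-1$ scalar polynomials. If $L$ has type (c), then $L+zX$ has rank at most $n/3$ for exactly one $z\in F^*$. If $L$ has type (b), then every $\ker(L+zX)$ has dimension at most $1$ over the fixed field of $\sigma$, by \cite{LP,Sheekey}, so the rank is at least $2n/3$. The two types are therefore disjoint, and we count them separately.

\medskip
\noindent\textbf{Type (b).} Let $\sigma$ have order $k$ and put $Q=q^{n/k}$. The family \eqref{eq:binomial} contains $\varphi(k)(q^n-1)$ monomials, a set that is closed under inversion, and
\[ \frac{\varphi(k)}2\,(q^n-1)^2\,\frac{Q-2}{Q-1} \]
polynomials with $\alpha\beta\neq0$. For one of the latter, write $L^{-1}=\sum_{i\in\Z_k}r_iX^{\sigma^i}$. As in \cite[Section 3]{TZZ}, comparing coefficients gives $\alpha r_{i-1}^\sigma=\beta r_{i+1}^{\sigma^{-1}}$ for $i\neq0$. Since $k$ is odd, $r_0=0$ would force all the $r_i$ to vanish. So $L^{-1}$ does not belong to the family \eqref{eq:binomial}, and the number of polynomials of type (b) is
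\begin{equation}\label{eq:countb}
(q^n-1)\sum_{k\mid n',\,k>1}\varphi(k)\Bigl(1+(q^n-1)\frac{q^{n/k}-2}{q^{n/k}-1}\Bigr).
\end{equation}

\medskip
\noindent\textbf{Type (c).} For an admissible $L\neq X$, take $I,J$ as in Lemma \ref{le:lift}, and let $F_L$ be the field generated by $IJ$. For $0\neq c\in I$ we have $I\subseteq cF_L$ and $J\subseteq c^{-1}F_L$. So $[F:F_L]$ is odd, and $c^{-1}L(cX)$ is the lift of an admissible $L_0$ over $F_L$ with $F_{L_0}=F_L$. Conversely, any $c\in F^*$ and any such $L_0$ give an admissible $L$ with $F_L=F_{L_0}$. Each $L$ comes from exactly $|F_L|-1$ pairs $(c,L_0)$.

Let $(q^d-1)\gamma(d)$ be the number of admissible $L_0\neq X$ over $\F_{q^d}$ with $F_{L_0}=\F_{q^d}$. We have shown that
\[ \frac{\Lambda(n,q)-1}{q^n-1}=\sum_{k\mid n'}\gamma(n/k). \]
The non-scalar polynomials of type (c) are the $zL$ with $z\in F^*$ and $F_L\neq F$, and these are all distinct. By M\"obius inversion, their number is
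\begin{equation}\label{eq:countc}
(q^n-1)^2\sum_{k\mid n',\,k>1}\gamma(n/k)=-(q^n-1)^2\sum_{k\mid n',\,k>1}\mu(k)\frac{\Lambda(n/k,q)-1}{q^{n/k}-1}.
\end{equation}

Adding $q^n-1$, \eqref{eq:countb} and \eqref{eq:countc}, and using $\sum_{k\mid n'}\varphi(k)=n'$, we obtain the first formula. The second follows from $\Lambda(1,q)=q-1$.
\end{proof}

\end{document}
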